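\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ul}{\underline{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vo}{\bm v^{(\mathtt o)}}
\newcommand{\vh}{\bm v^{(\mathtt h)}}
\newcommand{\vc}{\bm v^{(\mathtt c)}}
\newcommand{\bo}{\bm\beta^{\circ}}
\newcommand{\hw}{\hat{\bm w}}
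\newcommand{\wmin}{\hat w_{\min}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Regret for Online Generalized-Mean Welfare\\ from a Single Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the online allocation of $T$ items to $n$ agents under generalized-mean welfare with parameter $p\in(-\infty,1)$. Items come from arbitrary independent distributions. The algorithm has one historical sample per period, possibly from distributions shifted by an average Wasserstein distance $\cW$. Assuming that the optimal utilities are bounded below, Yang, Kumar and Kroer obtained average regret $O(\log T/T)$ for bounded densities and no shift, and $\widetilde O(1/\sqrt T+\cW)$ in general. We give an integral, linear-time algorithm with regret $O(1/T+\cW)$ and no condition on densities, and we show that this rate is optimal.

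We then drop the lower bound on utilities as well. Let $\eps=1/T+\cW$. For every fixed $n\ge3$, the minimax regret over all bounded distributions is $\Theta(\eps)$ for $p<0$, $\Theta(\eps^{1/n})$ for $p=0$, and $\Theta(\eps^{p})$ for $0<p<1$. The same algorithm attains all three rates. Finally, we show that without a historical sample the optimal rate for \textit{i.i.d.}\ arrivals is $\Theta(\log T/T)$.
\end{abstract}

\section{Introduction}

A platform that hands out impressions, donations or computing time must usually assign each unit as soon as it appears. It wants the units to go where they are valuable, and it also wants no recipient to be left behind. The $p$-mean of the recipients' utilities is a standard way to weigh these goals. It is the utilitarian objective at $p=1$ and the Nash welfare at $p=0$, and it tends to the egalitarian objective as $p\to-\infty$.

Against adversarial arrivals, no online algorithm has vanishing regret for these objectives \cite{BKM,HLSW}. Yang, Kumar and Kroer \cite{YKK} showed that a small amount of data changes this. In their model the distribution may change arbitrarily from one period to the next, and the algorithm sees one past realization of the whole horizon. They analyze a re-solving algorithm under the assumption that all hindsight-optimal utilities are almost surely bounded below. If the sample has the correct law and the densities are bounded, the average regret is $O(\log T/T)$ \cite[Theorem 4.1]{YKK}. If there are atoms, or any distribution shift, their bound is $\widetilde O(1/\sqrt T+\cW)$ \cite[Theorem 5.1]{YKK}. For \textit{i.i.d.}\ arrivals and no sample, they show that greedy has regret $O(\log T/T)$ \cite[Theorem 3.1]{YKK}.

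This leaves open whether the logarithm, the square root and the two assumptions belong to the problem or to the method. We settle each of these questions.

\subsection{Our Contributions}

\paragraph{Optimal Regret from a Single Sample.}
We give an algorithm, Train-and-Track, with regret $O(1/T+\cW)$ under the utility assumption of \cite{YKK} and no other (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). It allocates items integrally, solves no convex program, uses $O(n)$ operations per item, and does not know $\cW$. Both terms are necessary (Theorem~\ref{thm:lower}).

The dependence on the instance is explicit. If the optimal fluid utilities are within a constant factor of each other and each agent receives $\Omega(\log n)$ items' worth of utility, the constant does not depend on $n$.

\paragraph{Minimax Rates without Any Assumption.}
Theorem~\ref{thm:main} also covers instances where some agents can obtain very little. This yields the minimax regret over all bounded distributions for every $p<1$ (Theorem~\ref{thm:minimax}). The rate changes abruptly at $p=0$; see Table~\ref{tab}.

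\paragraph{The Logarithm is the Price of Having No Sample.}
For \textit{i.i.d.}\ arrivals without a sample, we prove that $\Omega(\log T/T)$ regret is unavoidable. The greedy bound of \cite{YKK} is therefore tight in $T$. We also give a matching upper bound with explicit dependence on the instance (Theorem~\ref{thm:iid}).

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
Setting & Yang, Kumar and Kroer \cite{YKK} & This paper\\
\midrule
Utilities bounded below, bounded density, $\cW=0$ & $O(\log T/T)$ & $O(1/T)$\\
Utilities bounded below & $\widetilde O(1/\sqrt T+\cW)$ & $\Theta(1/T+\cW)$\\
No assumption, $p<0$ & --- & $\Theta(1/T+\cW)$\\
No assumption, $p=0$ & --- & $\Theta((1/T+\cW)^{1/n})$\\
No assumption, $0<p<1$ & --- & $\Theta((1/T+\cW)^{p})$\\
\textit{i.i.d.}\ arrivals, no sample & $O(\log T/T)$ & $\Theta(\log T/T)$\\
\bottomrule
\end{tabular}
\caption{Expected time-averaged regret for fixed $p$ and $n$ (with $n\ge3$ in the rows without assumptions).}
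\label{tab}
\end{table}

\subsection{Technical Highlights}

We do not try to reproduce the hindsight allocation, which is what calls for a density bound in \cite{YKK}. We learn a \emph{mixture} of price vectors by a greedy pass over half of the sample in random order. The mixture resolves ties in the right proportions. Giving late prices more weight removes the logarithm, and a small vanishing endowment pays for the unbounded curvature of the welfare near zero.

A fixed mixture is fragile, because a tiny shift can break every tie the same way. We therefore apply it to the \emph{other} half of the sample to obtain a plan, and follow the plan online with a potential function. Each step of the plan is independent of the tracker's current state, so sampling noise costs only a second-order term and shift costs a first-order term. Exchanging the two halves covers all items.

For $p\le0$ a single starved agent destroys the welfare. We rule this out using the observation that a greedy step also decreases a much steeper, exponential potential centered at the optimum.

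\subsection{Relationship to Literature}

\paragraph{Online Generalized-Mean Maximization.}
The model and the closest results are those of \cite{YKK}. Balseiro and Xia \cite{BX} obtain $O(1/T)$ regret for a known, finitely supported \textit{i.i.d.}\ distribution, using the smoothness of the welfare around the fluid optimum. We reach their rate with one sample from each of $T$ different distributions. Greedy pacing for Nash welfare goes back to \cite{GPK}.

\paragraph{The Single Sample Paradigm.}
Learning a plan from one trace and then tracking it is due to Balseiro et al.\ \cite{BKMSW}, who obtain $\widetilde O(1/\sqrt T)$ average regret for budget pacing; see also \cite{GSW}. Faw, Singla and Wang \cite{FSW} simulate a random-order algorithm on the sample, reuse its states online, and compare the two runs by martingale inequalities. Our training phase follows the same principle. Their guarantees concern budgeted allocation and load balancing, where the relative error decays as the inverse square root of the budget. Xu et al.\ \cite{XSGYJ} obtain $O(\log^2T/T)$ average regret for single-sample online linear programming with smooth distributions. Exchanging the roles of two folds is known in statistics as cross-fitting \cite{CCD}.

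\paragraph{Online Convex Optimization.}
Our training rule is a stochastic Frank--Wolfe method. For smooth concave utilities and \textit{i.i.d.}\ inputs, Neely \cite{Neely1} proves an $O(\log T/T)$ rate for this method. Offline stochastic optimization can avoid the logarithm of online regret \cite{HK}, and the linearly growing weights that we use for this purpose appear in \cite{LSB}. Neely \cite{Neely2}, building on \cite{HK}, proves an $\Omega(\log T/T)$ lower bound for a scheduling problem with curved decision sets. Our \textit{i.i.d.}\ lower bound adapts that reduction to linear utilities and the hindsight benchmark.

\section{Model and Preliminaries}\label{sec:model}

\paragraph{Notations.}
Inequalities and minima between vectors are coordinatewise, and $\odot$ is the coordinatewise product. We write $\one$ for the all-ones vector, $\bm e_i$ for a unit vector, and $\ind$ for an indicator. We fix $p<1$ and put $\alpha=1-p$. The letters $C$ and $c$ denote large and small positive constants that depend only on $p$ and may change from line to line.

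\subsection{Online Fair Allocation with a Single Sample}

There are $n\ge2$ agents and $T$ items. Values have a known upper bound, which we scale to $1$. In period $t$ the algorithm sees $\vo_t\in[0,1]^n$ and chooses an allocation $\bm x_t\ge0$ with $\|\bm x_t\|_1\le1$. Its time-averaged utility vector is $\bm u^\dagger=\frac1T\sum_t\vo_t\odot\bm x_t$. The welfare is
\[
f(\bm u)=\Big(\frac1n\sum_iu_i^p\Big)^{1/p}\quad(p\ne0),\qquad f(\bm u)=\prod_iu_i^{1/n}\quad(p=0),
\]
extended to the boundary by continuity. It is concave, monotone and $1$-homogeneous. Let $\OPT$ be the best welfare of a fractional allocation chosen in hindsight. The regret is $\cR=\OPT-f(\bm u^\dagger)$.

Before period $1$ the algorithm receives a historical sequence $\vh_1,\dots,\vh_T\in[0,1]^n$. All $2T$ value vectors are independent, and their laws are unknown. The shift $\cW$ is the average over $t$ of the $\ell_1$ Wasserstein distance between the laws of $\vo_t$ and $\vh_t$. Throughout,
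\[
\eps=1/T+\cW .
\]

We mostly work with the separable function $\Phi(\bm u)=\sum_i\phi(u_i)$, where $\phi(r)=r^p/p$ for $p\neq0$ and $\phi(r)=\log r$ for $p=0$. Thus $\phi'(r)=r^{-\alpha}$. The welfare is a convex increasing function of $\Phi$, and the tangent inequality at $\bm a>0$ reads
\begin{equation}\label{eq:convert}
f(\bm u)\ge f(\bm a)\Big(1+\frac{\Phi(\bm u)-\Phi(\bm a)}{\sum_ia_i^p}\Big).
\end{equation}

\subsection{The Fluid Program}

Let $\cU$ be the set of vectors $\frac1T\sum_t\E[\vh_t\odot\bm x_t(\vh_t)]$, where the $\bm x_t(\cdot)$ are measurable allocation rules. This set is convex and compact, and $\|\bm u\|_1\le1$ on it. For $s\ge0$, define
\[
F(s)=\max_{\bm u\in\cU}f(\bm u+s\one).
\]
This is the fluid welfare when every agent receives a free endowment $s$. If every agent has positive expected value for some historical item, then $F(0)$ has a unique maximizer $\bm u^*$, it is strictly positive, and we put $\ul=\min_iu_i^*$. Otherwise we put $\ul=0$.

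\begin{proposition}\label{prop:fluid}
The function $F$ is concave and nondecreasing, and $\E[\OPT]\le F(\cW)$. If $\ul>0$, then $F(s)\le F(0)(1+s/\ul)$.
\end{proposition}

\section{Train-and-Track with a Single Sample}\label{sec:alg}

\subsection{The Algorithm}

For prices $\bm\beta>0$, let $\bm y(\bm\beta,\bm v)=v_j\bm e_j$, where $j$ is the smallest index maximizing $\beta_jv_j$. Put
\[
J=\lceil2^{\alpha+5}\rceil,\qquad \gamma_k=\frac2{k+J},\qquad \Gamma_k=\frac{(k+J)(k+J-1)}2 .
\]
Then $\Gamma_k(1-\gamma_k)=\Gamma_{k-1}$ and $\Gamma_k\gamma_k=k+J-1$. For a training length $m$, the numbers $\pi_0=\Gamma_0/\Gamma_m$ and $\pi_k=\Gamma_k\gamma_k/\Gamma_m$, $k\in[m]$, form a probability distribution.

Training produces a forecast $\hw$ of the optimal utilities. Let $\hat\mu=\sum_i\hat w_i^p$ and $\wmin=\min_i\hat w_i$. Tracking compares the realized utilities $\bm U$ of $N$ items with the planned utilities $\bm S$, using
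\begin{align*}
\Psi(\bm U,\bm S)&=\sum_i\hat w_i^p\Big(1-e^{(S_i-U_i)/\hat w_i}\Big),\\
\Xi(\bm U,\bm S)&=\ind\{p\le0\}\,\frac{\hat\mu}{N\wmin}\log\Big(1+\sum_ie^{N(S_i/3-U_i-\wmin/24)}\Big).
\end{align*}
The first function is a proxy for the welfare gained relative to the plan. The second is a barrier, which is negligible until some agent falls far behind.

\begin{algorithm}[h]
\caption{One run of Train-and-Track.}\label{alg}
\KwIn{a permutation $\sigma$ of $[T]$, a training length $m$, the historical sequence.}
$\bm w_1\gets3\cdot\one$\;
\For{$k=1,\dots,m$}{
$\bm\beta_k\gets\nabla\Phi(\bm w_k)$, \quad $\bm y_k\gets\bm y(\bm\beta_k,\vh_{\sigma(k)})$\;
$\bm w_{k+1}\gets(1-\gamma_k)\bm w_k+\gamma_k(\bm y_k+J\gamma_k\one)$\;
}
$\hw\gets\bm w_{m+1}$, \quad $B\gets\{\sigma(m+1),\dots,\sigma(T)\}$, \quad $N\gets T-m$, \quad $\bm U,\bm S\gets0$\;
\For{\textnormal{each $t\in B$, when item $t$ arrives,}}{
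Draw $K_t\sim\pi$. Set $\bm z_t\gets\bm y(\bm\beta_{K_t},\vh_t)$, or $\bm z_t\gets0$ if $K_t=0$\;
$\bm S\gets\min\{\bm S+\bm z_t/N,\ 2\hw\}$\;
Give the item to an agent $i$ maximizing $(\Psi-\Xi)(\bm U+v^{(\mathtt o)}_{t,i}\bm e_i/N,\ \bm S)$\;
$\bm U\gets\bm U+v^{(\mathtt o)}_{t,i}\bm e_i/N$\;
}
\end{algorithm}

Train-and-Track draws a uniformly random permutation $\sigma$. It executes Algorithm~\ref{alg} once with $\sigma$ and $m=\lfloor T/2\rfloor$, and once with the reversal of $\sigma$ and $m=\lceil T/2\rceil$. The two sets $B$ partition $[T]$, so each item is allocated by exactly one run. Each candidate agent changes one summand of $\Psi$ and one summand inside $\Xi$. The total work is therefore $O(nT)$ evaluations of elementary functions.

\subsection{Analysis of the Algorithm}

\begin{theorem}[Regret of Train-and-Track]\label{thm:main}
Let $p<1$. For all $n$, $T$ and all distributions, $\E[\cR]\le F(\cW)-\E f(\bm u^\dagger)$, and the right-hand side is at most
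\begin{enumerate}
\item[(a)] $\displaystyle C\,F(0)\Big(\frac{\eps}{\ul}+n\,e^{-T\ul/C}\Big)$, whenever $\ul>0$;
\item[(b)] $C\,\big(F(\eps)-F(0)\big)$, whenever $p>0$.
\end{enumerate}
\end{theorem}

Part (b) bounds the regret by a constant times the value of giving each agent an endowment $\eps$. By Proposition~\ref{prop:fluid}, it implies (a) for $p>0$, without the exponential term.

\begin{corollary}\label{cor:main}
\textnormal{(i)} If $T\ul\ge C\log n$, then $\E[\cR]\le C\,(F(0)/\ul)\,(1/T+\cW)$.

\textnormal{(ii)} Suppose that the hindsight-optimal utilities of the historical sequence are almost surely at least $\nu>0$, as in \cite[Assumption 1]{YKK}. Then $\E[\cR]\le C_{p,\nu}(1/T+\cW)$, where $C_{p,\nu}$ depends only on $p$ and $\nu$.
\end{corollary}

The factor $F(0)/\ul$ is at most the ratio of the largest to the smallest fluid utility.

We now state the four lemmas behind Theorem~\ref{thm:main}. Their proofs are in Appendix~\ref{app:alg}. They concern one run, under the following \emph{standing conditions}, outside which the theorem is trivial: $T\ge C$, and $\ul\ge C\eps$ if $p\le0$. In particular $m,N\ge T/3$ and $m+J\le T$.

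\paragraph{A Reference Point.}
If $p\le0$, let $\bm a=\bm u^*$. If $p>0$, let $\bm a$ maximize $\Phi$ over $\cU+\one/T$. In both cases $1/T\le a_i\le2$ and $f(\bm a)\ge F(0)$. Put
\[
\bo=\nabla\Phi(\bm a),\qquad \mu_i=a_i^p,\qquad \mu=\sum_i\mu_i,\qquad \Lambda=\sum_i\beta_i^\circ\min\{a_i,\eps\}.
\]
The quantity $\Lambda$ is the loss in $\Phi$ that we can afford. Optimality of $\bm a$ and the bound $a_i\ge1/T$ give
\begin{equation}\label{eq:opt}
\ip{\bo}{\bm u}\le\ip{\bo}{\bm a}=\mu\quad(\bm u\in\cU),\qquad\qquad \|\bo\|_1/T\le\Lambda .
\end{equation}
With $d(r)=\phi(1)+r-1-\phi(r)\ge0$, we measure distance from $\bm a$ by the divergence
\[
D(\bm w)=\Phi(\bm a)+\ip{\bo}{\bm w-\bm a}-\Phi(\bm w)=\sum_i\mu_i\,d(w_i/a_i).
\]

\paragraph{Training.}
The endowment $J\gamma_k$ in the update pays for all second-order errors, so the training state is always at least as good as $\bm a$ in expectation. The total endowment left in $\hw$ is only $O(1/T)$.

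\begin{lemma}\label{lem:train}
We have $\E\Phi(\bm w_k)\ge\Phi(\bm a)$ for all $k\le m+1$, and $\E D(\bm w_k)\le C\Lambda$ for $m/2+1\le k\le m+1$.
\end{lemma}

\begin{lemma}[No starvation]\label{lem:starve}
If $p\le0$, there is $\theta\in(0,1)$, depending only on $p$, such that $\Pr(\wmin<\theta\ul)\le Cne^{-cT\ul}$.
\end{lemma}

\paragraph{The Plan.}
Let $\bm Z=\frac1N\sum_{t\in B}\bm z_t$. The distributions in $B$ may differ from those used in training. Nevertheless, at every training step $B$ is a uniformly random subset of the unseen periods, and this keeps $\bm Z$ close to $\hw$.

\begin{lemma}\label{lem:plan}
We have $\E\ip{\bo}{\bm a-\bm Z}\le C\Lambda$ and $\E\sum_i\mu_i(Z_i-\hat w_i)^2/a_i^2\le C\Lambda$. If $p\le0$, then
\[
\Pr\big(\wmin\ge\theta\ul\text{ and }Z_i<\hat w_i/2\text{ for some }i\big)\le3ne^{-cT\ul}.
\]
\end{lemma}

\paragraph{Tracking.}
Let $\cF_k$ be generated by $\sigma(1),\dots,\sigma(k)$ and the samples at these indices. Let $\hat{\bm\beta}=\nabla\Phi(\hw)$ and $\hat\Lambda=\sum_i\hat\beta_i\min\{\hat w_i,\eps\}$.

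\begin{lemma}\label{lem:track}
At the end of the run, $\bm S=\min\{\bm Z,2\hw\}$ and
\[
\E\big[(\Psi-\Xi)(\bm U,\bm S)\mid\cF_m\big]\ge-C\hat\Lambda-\ind\{p\le0\}\,\frac{\hat\mu}{\wmin}\Big(3\cW+\frac nNe^{-N\wmin/24}\Big).
\]
\end{lemma}

To finish, we compare $\Psi$ with the true loss, agent by agent. For $p\le0$ we also use the barrier to show that, with high probability, every agent receives a constant fraction of its forecast.

\section{Optimality of the Regret Bound}\label{sec:lower}

The lower bounds in this section hold for all online algorithms, including randomized and fractional ones that know the historical distributions. Their proofs are in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $p<1$. For every algorithm, there are instances of the following kinds.
\begin{enumerate}
\item[(a)] For even $n$ and $T$ a multiple of $n$: $\cW=0$, $\bm u^*=\one/n$, and $\E[\cR]\ge c/T$.
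\item[(b)] For $n=2$, even $T$ and $0<\omega\le c$: $\cW=\omega$, $\bm u^*=\one/4$, and $\E[\cR]\ge c\,\omega$.
\item[(c)] For $p<0$ and any integer $k\ge C$: $n=2\cdot4^k$, $\cW=0$, $T\ul=k$, and $\E[\cR]\ge c\,F(0)$.
\end{enumerate}
\end{theorem}

The instances in (a) and (b) satisfy the utility assumption of \cite{YKK}, so both terms in Corollary~\ref{cor:main} are needed. Part (a) matches the $1/T$ term for every even $n$. Part (c) shows that for $p<0$ the condition $T\ul\gtrsim\log n$ cannot be removed from Corollary~\ref{cor:main}(i).

Over the class of all instances, the rate depends on the sign of $p$.

\begin{theorem}[Minimax regret]\label{thm:minimax}
Fix $p<1$ and $n\ge3$. For $T\ge3$ and $\omega\in[0,1]$, the minimax expected regret over all instances with $\cW\le\omega$ is
\[
\Theta\big((1/T+\omega)^{\chi}\big),\qquad \chi=\begin{cases}1&p<0,\\ 1/n&p=0,\\ p&0<p<1,\end{cases}
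\]
with constants that depend only on $p$ and $n$. Train-and-Track attains this rate without knowing $\omega$.
\end{theorem}

\section{Stationary Arrivals without a Sample}\label{sec:iid}

Suppose now that the items are \textit{i.i.d.}\ from an unknown distribution and that there is no historical sequence. We define $F$ and $\ul$ from that distribution. They do not depend on $T$.

\begin{theorem}\label{thm:iid}
Let $p<1$.
\begin{enumerate}
\item[(a)] There is an integral algorithm with $\displaystyle\E[\cR]\le C\,\frac{F(0)}{\ul}\cdot\frac{\log(nT)}T$ whenever $\ul>0$.
\item[(b)] For every algorithm, even one that knows $T$, there is a fixed distribution with $n=2$ and $\ul\ge1/8$ such that $\E[\cR]\ge c\log T/T$ for infinitely many $T$.
\end{enumerate}
\end{theorem}

For (a) we run Train-and-Track on doubling epochs, using past items as the sample. For (b), the optimal price ratio is known only to within $1/\sqrt t$ after $t$ items, and this costs $\Omega(1/t)$ in period $t$. The proof is in Appendix~\ref{app:iid}.

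\section{Conclusion}

One sample per period suffices for the optimal regret rate, for every $p<1$ and all bounded distributions, with or without shift. We have not optimized the dependence on $p$, and we have shown that the exponential term in Theorem~\ref{thm:main}(a) is needed only for $p<0$. Our algorithm is randomized and uses an upper bound on the values. We do not know whether the plain re-solving algorithm of \cite{YKK}, which needs neither, also has regret $O(1/T+\cW)$.

\appendix

\section{Missing Proofs in Section~\ref{sec:model}}

As in \cite{YKK}, we couple each $\vo_t$ optimally with a vector $\vc_t$ that has the law of $\vh_t$. The pairs $(\vo_t,\vc_t)$ are independent of each other, of the historical sequence and of the algorithm's random choices. Put $\delta_t=\|\vo_t-\vc_t\|_1$, so that $\sum_t\E\delta_t=T\cW$.

\begin{lemma}\label{lem:feasible}
Let $B$ be a uniformly random $N$-subset of $[T]$, independent of the values, and let $\bm x_t$ be arbitrary random allocations. Then $\E\frac1N\sum_{t\in B}\vh_t\odot\bm x_t\in\cU$, and $\E\frac1N\sum_{t\in B}\vo_t\odot\bm x_t\le\bm u+\cW\one$ for some $\bm u\in\cU$.
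\end{lemma}

\begin{proof}
The first vector equals $\frac1T\sum_t\E[\vh_t\odot\bm x_t\mid t\in B]$. It is generated by the rules $\bm v\mapsto\E[\bm x_t\mid\vh_t=\bm v,\ t\in B]$. For the second claim, use $\vo_t\le\vc_t+\delta_t\one$ and apply the same argument to $\vc_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fluid}]
The first claim holds because $f$ is concave and monotone and $\cU$ is convex. The second follows from Jensen's inequality and Lemma~\ref{lem:feasible} with $N=T$. For the third, $\bm u+s\one\le\bm u+(s/\ul)\bm u^*\in(1+s/\ul)\,\cU$ for every $\bm u\in\cU$.
\end{proof}

\section{Missing Proofs in Section~\ref{sec:alg}}\label{app:alg}

\subsection{Auxiliary Inequalities}

The function $d$ has $d(1)=d'(1)=0$ and $d''(r)=\alpha r^{-\alpha-1}$. Together with its behavior at $0$ and $\infty$, this gives the following facts.
\begin{enumerate}
\item[(D1)] For fixed $\eta>0$, we have $1+r+r^p\le C_\eta\,d(r)$ whenever $|r-1|\ge\eta$. In particular, $r+r^p\le C(1+d(r))$ for all $r>0$.
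\item[(D2)] The function $d(r)$ is within constant factors of $(r-1)^2$ on any fixed compact subinterval of $(0,\infty)$, and on $[0,3]$ if $p>0$.
\item[(D3)] If $p\le0$, then $d(r/12)\le C\,d(r)$ for $r\le1/2$.
\end{enumerate}

Put $h=6/T$. Then $1/N\le h$ and $\pi_k\le\gamma_m\le h$ for $k\in[m]$. Call a pair $(Y,M)$ of bounded nonnegative random variables \emph{compensated} if
\[
\E\exp\big(\lambda Y/h-(e^\lambda-1)M/h\big)\le1\qquad\text{for all }\lambda\in\mathbb R .
\]
Such pairs arise in three ways.
\begin{itemize}
\item $Y$ is a sum of adapted increments in $[0,h]$, and $M$ is the sum of their conditional means. This is the usual exponential supermartingale.
\item $Y$ is the average of at least $1/h$ draws without replacement from a population in $[0,1]$, and $M$ is the population mean. Indeed, by \cite[Theorem 4]{Hoeffding}, the expectation of a continuous convex function of the sum is at most its value for draws with replacement.
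\item $(Y,M)$ is a fixed convex combination of compensated pairs. This follows from convexity of the exponential.
\end{itemize}

\begin{lemma}\label{lem:comp}
Let $(Y,M)$ be compensated.
\begin{enumerate}
\item[(i)] $\E Y=\E M$ and $\E(Y-M)^2\le h\,\E M$.
\item[(ii)] For $\eta>0$, each of the events $Y\ge1.1M+\eta$ and $Y\le0.9M-\eta$ has probability at most $e^{-\eta T/60}$.
\item[(iii)] If $M$ is a positive constant or $s>0$ and $M$ is constant, then $\E\phi(Y+s+\lceil\alpha\rceil h)\ge\phi(M+s)$ for $s\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), expand the definition to second order at $\lambda=0$. For (ii), apply Markov's inequality with $\lambda=\pm0.1$.

For (iii), we may assume $M>0$. Let $j=\lceil\alpha\rceil$, and let $P$ be Poisson with mean $M/h$. The definition says that $\E e^{-\lambda Y/h}\le\E e^{-\lambda P}$. Since $r^{-j}$ is a positive mixture of the functions $e^{-\lambda r}$, $\lambda>0$,
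\[
\E(Y/h+j)^{-j}\le\E(P+j)^{-j}\le\E\frac1{(P+1)\cdots(P+j)}\le(M/h)^{-j}.
\]
So the power mean of order $-j$ of $Y+jh$ is at least $M$. The same holds for order $p>-j$. Power means of order below $1$ are superadditive, so the $p$-mean of $Y+jh+s$ is at least $M+s$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:train}}

Write $\bm a=\frac1T\sum_t\bm q_t+s\one$, where $s\in\{0,1/T\}$ and $\bm q_t=\E[\vh_t\odot\bm x_t^\circ(\vh_t)]$ for optimal rules $\bm x_t^\circ$. Let $R_k=[T]\setminus\{\sigma(1),\dots,\sigma(k-1)\}$ and $\bar{\bm q}_k=|R_k|^{-1}\sum_{t\in R_k}\bm q_t$. Given $\cF_{k-1}$, the index $\sigma(k)$ is uniform on $R_k$ and its sample is fresh. Since $\bm y_k$ is the best choice at prices $\bm\beta_k$,
\begin{equation}\label{eq:greedy}
\E[\ip{\bm\beta_k}{\bm y_k}\mid\cF_{k-1}]\ge\ip{\bm\beta_k}{\bar{\bm q}_k}.
\end{equation}
The set $R_k$ is uniformly random and has at least $T/3$ elements. Also $J\gamma_k/2\ge J/T\ge s+\lceil\alpha\rceil h$. Lemma~\ref{lem:comp}(iii) therefore gives
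\begin{equation}\label{eq:comparator}
\E\Phi\big(\bar{\bm q}_k+\tfrac12J\gamma_k\one\big)\ge\Phi(\bm a).
\end{equation}

Since $J\gamma_k\le2$, induction gives
\begin{equation}\label{eq:range}
J\gamma_k\le w_{k,i}\le3 .
\end{equation}
Let $\bm\beta_{m+1}=\hat{\bm\beta}$, $b_k=\|\bm\beta_k\|_1$ and $A=2^{\alpha+1}$. From $\bm w_{k+1}\ge(1-\gamma_k)\bm w_k$ and $\gamma_k\le1/2$ we get $\bm\beta_{k+1}\le(1+A\gamma_k)\bm\beta_k$. Using $|r|=-r+2\max\{r,0\}$,
\[
\|\bm\beta_{k+1}-\bm\beta_k\|_1\le b_k-b_{k+1}+2A\gamma_kb_k .
\]
Let $\bm r_k=\bm y_k+J\gamma_k\one-\bm w_k$, so that $\|\bm r_k\|_\infty\le3$. By concavity,
\[
\Phi(\bm w_{k+1})-\Phi(\bm w_k)\ge\gamma_k\ip{\bm\beta_{k+1}}{\bm r_k}\ge\gamma_k\ip{\bm\beta_k}{\bm r_k}-3\gamma_k(b_k-b_{k+1})-6A\gamma_k^2b_k .
\]
Put $e_k=\E\Phi(\bm w_k)-\Phi(\bm a)$. By \eqref{eq:greedy}, the tangent inequality at $\bm w_k$, and \eqref{eq:comparator},
\[
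\E\ip{\bm\beta_k}{\bm r_k}\ge\E\ip{\bm\beta_k}{\bar{\bm q}_k+\tfrac12J\gamma_k\one-\bm w_k}+\tfrac12J\gamma_k\E b_k\ge-e_k+\tfrac12J\gamma_k\E b_k .
\]
Now multiply by $\Gamma_k$. Since $\Gamma_k\gamma_k^2\ge1$ and $J/2-6A\ge3$,
\[
\Gamma_ke_{k+1}\ge\Gamma_{k-1}e_k+3\E b_k-3(k+J-1)\,\E(b_k-b_{k+1}).
\]
This says that $\Gamma_{k-1}e_k-3(k+J-2)\E b_k$ is nondecreasing in $k$. Since $\bm w_1\ge\bm a+\one$, we have $e_1\ge b_1$. The value at $k=1$ is thus at least $(J-1)(J/2-3)b_1\ge0$. Hence $e_k\ge0$ for all $k$.

Unrolling the recursion gives, for $m/2\le\ell\le m$,
\begin{equation}\label{eq:unroll}
\bm w_{\ell+1}=\frac1{\Gamma_\ell}\sum_{k\le\ell}\Gamma_k\gamma_k\bm y_k+o_\ell\one,\qquad 0\le o_\ell\le\frac{3\Gamma_0+2J\ell}{\Gamma_\ell}\le\frac CT .
\end{equation}
The weights on the $\bm y_k$ sum to at most $1$, and $\E\bm y_k\in\cU$ by Lemma~\ref{lem:feasible} with $N=1$. By \eqref{eq:opt},
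\[
\E D(\bm w_{\ell+1})=\E\ip{\bo}{\bm w_{\ell+1}-\bm a}-e_{\ell+1}\le o_\ell\|\bo\|_1\le C\Lambda. \tag*{$\square$}
\]

\subsection{Proof of Lemma~\ref{lem:starve}}

Here $\bm a=\bm u^*$. Put $\kappa=T\ul\ge1$, and define
\[
H(r)=r^{-\alpha}e^{-\kappa r},\qquad G(r)=\int_r^\infty H,\qquad r_{k,i}=\frac{\Gamma_{k-1}w_{k,i}}{\Gamma_ma_i},\qquad V_k=\sum_i\mu_iG(r_{k,i}).
\]
Note that $H\ge\kappa G$.

\paragraph{One Step.}
The recursion gives $r_{k+1,i}\ge r_{k,i}+\Delta_i$, where $\Delta_i=\pi_ky_{k,i}/a_i$. We have $\kappa\Delta_i\le6$. By \eqref{eq:range}, also $\Delta_i/r_{k,i}\le1/(J(1-\gamma_k))\le1$. With $c_1=2^{-\alpha}e^{-6}$, it follows that
\[
V_k-V_{k+1}\ge c_1\pi_k\sum_i\beta_i^\circ H(r_{k,i})\,y_{k,i}.
\]

Let $\bm v\ne0$ be the current sample. Its winner $j$ maximizes $\beta_j^\circ r_{k,j}^{-\alpha}v_j$, since $\bm\beta_k$ is proportional to $(\beta_i^\circ r_{k,i}^{-\alpha})_i$. Let $i$ be any maximizer of $\beta_i^\circ v_i$. Comparing the two maxima gives $r_{k,j}\le r_{k,i}$, and hence
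\[
\beta_j^\circ H(r_{k,j})v_j\ge\beta_i^\circ H(r_{k,i})v_i .
\]
By first-order optimality, the rule $\bm x_t^\circ$ almost surely allocates only to such maximizers $i$. Therefore
\[
\E[V_k-V_{k+1}\mid\cF_{k-1}]\ge c_1\pi_k\sum_i\beta_i^\circ H(r_{k,i})\,\bar q_{k,i}.
\]

Let $E_k\in\cF_{k-1}$ be the event $\sum_{t\in R_k}\bm q_t\ge T\bm a/6$. These events decrease with $k$, and $\bar{\bm q}_k\ge\bm a/6$ on $E_k$. Thus
\[
\E[V_{k+1}\ind_{E_{k+1}}]\le e^{-c_1\kappa\pi_k/6}\,\E[V_k\ind_{E_k}].
\]
Since $R_{m+1}=B$ and $N\ge T/3$, Lemma~\ref{lem:comp}(ii) gives $\Pr(E_{m+1}^c)\le ne^{-c\kappa}$.

\paragraph{Iterating from the Midpoint.}
Let $\ell=\lceil m/2\rceil$. For large $T$ we have $1/4\le\Gamma_\ell/\Gamma_m\le1/2$. Hence $r_{\ell+1,i}\ge w_{\ell+1,i}/(4a_i)$ and $\sum_{k>\ell}\pi_k\ge1/2$. For $p\le0$ and $\kappa\ge1$ we have $G(r/4)\le C(1+d(r))$. Lemma~\ref{lem:train} and $\Lambda\le\mu$ then give $\E V_{\ell+1}\le C\mu\le Cn\ul^p$. Therefore
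\[
\E[V_{m+1}\ind_{E_{m+1}}]\le Cn\ul^pe^{-c_1\kappa/12}.
\]
Suppose that $\hat w_i<\theta\ul$, and put $r=\theta\ul/a_i\le\theta$. Then $r_{m+1,i}<r$, so
\[
V_{m+1}\ge\mu_i\,rH(2r)=2^{-\alpha}(\theta\ul)^pe^{-2\kappa r}\ge2^{-\alpha}\ul^pe^{-2\kappa\theta}.
\]
Take $\theta=c_1/48$ and apply Markov's inequality. \hfill$\square$

\subsection{Proof of Lemma~\ref{lem:plan}}

Let $\bm g_t(\bm\beta)=\E\bm y(\bm\beta,\vh_t)$ for fixed $\bm\beta$, and define
\[
\bm X=\sum_{k=1}^m\pi_k\bm y_k,\qquad
\bar{\bm X}=\sum_{k=1}^m\frac{\pi_k}{|R_k|}\sum_{t\in R_k}\bm g_t(\bm\beta_k),\qquad
\bm M=\sum_{k=1}^m\frac{\pi_k}N\sum_{t\in B}\bm g_t(\bm\beta_k).
\]
For each $i$, the following three pairs are compensated.
\begin{itemize}
\item $(X_i,\bar X_i)$, because $\bar X_i$ is the sum of the conditional means of the increments of $X_i$.
\item $(M_i,\bar X_i)$. Given $\cF_{k-1}$, the vector $\bm\beta_k$ is fixed and $B$ is a uniform $N$-subset of $R_k$. So the two $k$th averages form a compensated pair. Take the convex combination of these pairs, with weight $\pi_0$ on $(0,0)$.
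\item $(Z_i,M_i)$, because given $\cF_m$ the $\bm z_t/N$ are independent and their means sum to $\bm M$.
\end{itemize}
By \eqref{eq:unroll}, $\hw=\bm X+o_m\one$. Lemma~\ref{lem:comp}(i) gives $\E\bm Z=\E\bm X$ and
\[
\E(Z_i-\hat w_i)^2\le C\,\E X_i/T+2o_m^2\le C\,\E\hat w_i/T .
\]
Concavity and Lemma~\ref{lem:train} give $\E\ip{\bo}{\bm a-\hw}\le0$. Hence $\E\ip{\bo}{\bm a-\bm Z}\le o_m\|\bo\|_1\le C\Lambda$. Next, by (D1) and $a_i\ge1/T$,
\[
\E\sum_i\frac{\mu_i(Z_i-\hat w_i)^2}{a_i^2}\le\frac CT\sum_i\beta_i^\circ\big(1+\E d(\hat w_i/a_i)\big)\le C\Lambda+C\,\E D(\hw)\le C\Lambda .
\]

Now let $p\le0$ and $\eta=\theta\ul/30$. By Lemma~\ref{lem:comp}(ii), outside an event of probability $3ne^{-\eta T/60}$ we have, for all $i$,
\[
X_i\le1.1\bar X_i+\eta,\qquad M_i\ge0.9\bar X_i-\eta,\qquad Z_i\ge0.9M_i-\eta .
\]
These imply $Z_i\ge0.7X_i-3\eta$. The standing conditions give $o_m\le\theta\ul/10$. So $Z_i\ge0.7\hat w_i-0.2\,\theta\ul$, which is at least $\hat w_i/2$ when $\wmin\ge\theta\ul$. \hfill$\square$

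\subsection{Proof of Lemma~\ref{lem:track}}

The formula for $\bm S$ is immediate. Condition on $\cF_m$ throughout. On the convex domain $\bm U\ge0$, $0\le\bm S\le2\hw$, the $i$th summand of $\Psi$ is a function of $U_i-S_i$. Its derivative lies in $[0,e^2\hat\beta_i]$, and its second derivative is at least $-e^2\hat\beta_i/\hat w_i$. The function $\Xi$ is nonincreasing in $\bm U$, and it is $L$-Lipschitz in $\bm U$ for the $\ell_\infty$ norm, where $L=\ind\{p\le0\}\hat\mu/\wmin$.

Fix $t\in B$, and let $(\bm U,\bm S)$ be the state of this run before period $t$. This state is independent of $(\vh_t,K_t,\vo_t,\vc_t)$. Draw a fresh $K_t'\sim\pi$, and let $\bm z_t'=\bm y(\bm\beta_{K_t'},\vc_t)$, or $0$ if $K_t'=0$. Given the state,
\[
\bm\xi_t=\min\{\bm z_t/N,\ 2\hw-\bm S\}\qquad\text{and}\qquad\bm\xi_t'=\min\{\bm z_t'/N,\ 2\hw-\bm S\}
\]
are independent and identically distributed. The new planned vector is $\bm S+\bm\xi_t$.

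Put $\bm\zeta_t=\min\{\bm\xi_t',\delta_t\one/N\}$. Giving the online item to the agent selected in $\bm z_t'$ (to anyone if $K_t'=0$) would increase $\bm U$ by at least $\bm\xi_t'-\bm\zeta_t\ge0$. The algorithm makes the best choice, so the new value of $\Psi-\Xi$ is at least
\begin{equation}\label{eq:step}
(\Psi-\Xi)(\bm U+\bm\xi_t',\bm S+\bm\xi_t)-e^2\ip{\hat{\bm\beta}}{\bm\zeta_t}-L\delta_t/N .
\end{equation}

We take the expectation of the first term, given the state. The difference $\xi_{t,i}'-\xi_{t,i}$ has mean zero and second moment at most $2\E\xi_{t,i}/N$. By Taylor's theorem,
\[
\E\Psi(\bm U+\bm\xi_t',\bm S+\bm\xi_t)\ge\Psi(\bm U,\bm S)-\frac{e^2}N\sum_i\frac{\hat\beta_i}{\hat w_i}\E\xi_{t,i}.
\]
For the barrier, $N\xi_{t,i}$ lies in $[0,1]$. If its mean is $q$, then
\[
\E e^{N\xi_{t,i}/3-N\xi'_{t,i}}\le\big(1+q(e^{1/3}-1)\big)\big(1-q(1-e^{-1})\big)\le1 .
\]
Jensen's inequality for the logarithm gives $\E\,\Xi(\bm U+\bm\xi_t',\bm S+\bm\xi_t)\le\Xi(\bm U,\bm S)$.

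Now sum \eqref{eq:step} over $t\in B$. We have $\sum_t\bm\xi_t\le2\hw$ and $\sum_{t\in B}\E\delta_t/N\le3\cW$. Since $\E\bm\xi_t'=\E\bm\xi_t$, these give $\sum_t\E\zeta_{t,i}\le\min\{2\hat w_i,3\cW\}$. The final expected value of $\Psi-\Xi$ is thus at least
\[
-\Xi(0,0)-\frac{2e^2}N\|\hat{\bm\beta}\|_1-e^2\sum_i\hat\beta_i\min\{2\hat w_i,3\cW\}-3L\cW .
\]
By \eqref{eq:range}, $\hat w_i\ge1/T$, so the two middle terms cost at most $C\hat\Lambda$. Finally, $\Xi(0,0)\le(Ln/N)e^{-N\wmin/24}$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Reductions.}
By Proposition~\ref{prop:fluid}, it suffices to prove (a) for $p\le0$ and (b) for $p>0$, and in each case to bound $F(0)-\E f(\bm u^\dagger)$. This quantity is at most $F(0)$, so (a) is trivial unless $\ul\ge C\eps$. Every $\bm u\in\cU$ satisfies $\bm u\le\one$, so $F(\eps)\ge(1+1/T)F(0)$, and (b) is trivial unless $T\ge C$. We may therefore assume the standing conditions. The vector $\bm u^\dagger$ is a fixed convex combination of the final vectors $\bm U$ of the two runs. By concavity, it suffices to bound $F(0)-\E f(\bm U)$ for one run.

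\paragraph{A Scalar Inequality.}
Let $w>0$ and $z,u\ge0$. Put $\bar u=\min\{u,3\}$, $b=d(w)+(z-w)^2$ and $c_2=e^{-3}/8$. We claim that
\begin{equation}\label{eq:scalar}
w^p\Big(1-e^{(\min\{z,2w\}-u)/w}\Big)\le\bar u-z-c_2(\bar u-1)^2+Cb .
\end{equation}
Choose $\eta\le1/4$ such that $w^p\le5/4$ whenever $|w-1|\le\eta$.

Suppose first that $|w-1|>\eta$ or $|z-1|>\eta$. Then $b\ge c$. By (D1) and $z\le w+1+(z-w)^2$, we get $1+w^p+z\le Cb$. The left side of \eqref{eq:scalar} is at most $w^p$, so the claim holds.

Otherwise $z\le5/4\le2w$. If $u\ge3$, the left side is at most $5/4$ and the right side is at least $7/4-4c_2\ge5/4$. If $u\le3$, put $\Delta=u-z\in[-3,3]$. The left side is $w^p(1-e^{-\Delta/w})$, which is smooth in $(w,\Delta)$ and vanishes at $\Delta=0$. It is therefore at most
\[
1-e^{-\Delta}+C|w-1||\Delta|\le\Delta-4c_2\Delta^2+C|w-1||\Delta|\le\Delta-2c_2\Delta^2+C(w-1)^2 .
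\]
Now use $2\Delta^2\ge(u-1)^2-2(z-1)^2$, and $(w-1)^2+(z-1)^2\le Cb$, which follows from (D2). This proves \eqref{eq:scalar}.

\paragraph{Comparing the Potential with the Loss.}
Let $\bar{\bm U}=\min\{\bm U,3\bm a\}$, and define
\[
\Theta=\ip{\bo}{\bm a-\bar{\bm U}},\qquad Q=\sum_i\mu_i(\bar U_i/a_i-1)^2 .
\]
Apply \eqref{eq:scalar} to $(\hat w_i,Z_i,U_i)/a_i$, multiply by $\mu_i$, and sum over $i$. By Lemmas~\ref{lem:train} and~\ref{lem:plan},
\begin{equation}\label{eq:compare}
\E\Theta+c_2\E Q\le C\Lambda-\E\Psi(\bm U,\bm S).
\end{equation}
By Lemma~\ref{lem:feasible}, there is $\bm u\in\cU$ with $\E\bar{\bm U}\le\min\{\bm u+\cW\one,3\bm a\}\le\bm u+\min\{\cW\one,3\bm a\}$. So \eqref{eq:opt} gives
\begin{equation}\label{eq:theta}
\E\Theta\ge-3\Lambda .
\end{equation}
We also have $\E\hat\Lambda\le C\Lambda$. Indeed, if $\hat w_i/a_i\in[1/2,2]$, the $i$th terms of $\hat\Lambda$ and $\Lambda$ are comparable. Otherwise the $i$th term of $\hat\Lambda$ is at most $\hat w_i^p\le C\mu_id(\hat w_i/a_i)$ by (D1), and Lemma~\ref{lem:train} applies.

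\paragraph{The Case $p>0$.}
Lemma~\ref{lem:track} gives $\E\Psi\ge-C\Lambda$. By \eqref{eq:compare} and \eqref{eq:theta}, both $\E\Theta$ and $\E Q$ are at most $C\Lambda$. By (D2),
\[
\Phi(\bm a)-\Phi(\bm U)\le\Theta+D(\bar{\bm U})\le\Theta+CQ .
\]
So \eqref{eq:convert} gives $\E f(\bm U)\ge f(\bm a)-Cf(\bm a)\Lambda/\mu$. Next, $\Lambda\le2^\alpha(\Phi(\bm a+\eps\one)-\Phi(\bm a))$. Using \eqref{eq:convert} again, and then the concavity of $F$,
\[
f(\bm a)\Lambda/\mu\le2^\alpha\big(f(\bm a+\eps\one)-f(\bm a)\big)\le2^\alpha\big(F(2\eps)-F(0)\big)\le2^{\alpha+1}\big(F(\eps)-F(0)\big).
\]
Since $f(\bm a)\ge F(0)$, this proves (b).

\paragraph{The Case $p\le0$.}
Let $\rho=\eps/\ul+ne^{-c_3T\ul}$, where $c_3>0$ is smaller than $\theta/72$ and than the exponents in Lemmas~\ref{lem:starve} and~\ref{lem:plan}. Then $\Lambda\le\mu\rho$. By (D1) there is a constant $C_1$ with $|r^p-1|\le1/4+C_1d(r)$ for all $r>0$. Hence
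\[
|\hat\mu-\mu|\le\mu/4+C_1D(\hw).
\]
Let $\cE\in\cF_m$ be the event that $\wmin\ge\theta\ul$ and $D(\hw)\le\mu/(4C_1)$. Lemmas~\ref{lem:train} and~\ref{lem:starve} give $\Pr(\cE^c)\le C\rho$.

On $\cE$ we have $\mu/2\le\hat\mu\le3\mu/2$, so Lemma~\ref{lem:track} gives $\E[(\Psi-\Xi)\ind_{\cE}]\ge-C\mu\rho$. On $\cE^c$ we use the deterministic bound $\Psi\ge-e^2\hat\mu\ge-C(\mu+D(\hw))$. Together these give $\E\Psi\ge\E[\Xi\ind_{\cE}]-C\mu\rho$. Since $Q,\Xi\ge0$, inequalities \eqref{eq:compare} and \eqref{eq:theta} show that
\begin{equation}\label{eq:three}
\E\Theta,\quad\E Q,\quad\E[\Xi\ind_{\cE}]\ \le\ C\mu\rho .
\end{equation}

Let $\cG$ be the event that $\cE$ holds, $\bm Z\ge\hw/2$, and $\Xi(\bm U,\bm S)\le\hat\mu/24$. By Lemma~\ref{lem:plan}, \eqref{eq:three} and Markov's inequality, $\Pr(\cG^c)\le C\rho$. On $\cG$, the definition of $\Xi$ gives $S_i/3-U_i\le\wmin/12$ for every $i$. Also $S_i\ge\hat w_i/2$. Hence $U_i\ge\hat w_i/12$ for every $i$.

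If $U_i\ge a_i/24$, then $d(\bar U_i/a_i)\le C(\bar U_i/a_i-1)^2$ by (D2). Otherwise $\hat w_i/a_i\le1/2$, and (D3) gives
\[
d(\bar U_i/a_i)\le d\big(\hat w_i/(12a_i)\big)\le C\,d(\hat w_i/a_i).
\]
Thus $D(\bar{\bm U})\le CQ+CD(\hw)$ on $\cG$. On $\cG^c$ we use $f\ge0$ and $\Theta\ge-2\mu$. By \eqref{eq:convert}, in every case
\[
\frac{f(\bm U)}{F(0)}\ge1-\frac{\Theta+CQ+CD(\hw)}\mu-3\,\ind_{\cG^c}.
\]
Taking expectations gives $\E f(\bm U)\ge F(0)(1-C\rho)$, which proves (a). \hfill$\square$

\subsection{Proof of Corollary~\ref{cor:main}}

If $T\ul$ is a large enough multiple of $\log n$, then $ne^{-T\ul/C}\le e^{-T\ul/(2C)}\le2C/(T\ul)$. This gives (i).

For (ii), Lemma~\ref{lem:feasible} gives $\bm u\in\cU$ with $\bm u\ge\nu\one$. Hence $n\le1/\nu$ and $\nu\le F(0)\le1$. Optimality of $\bm u^*$ gives
\[
\nu\,\ul^{-\alpha}\le\ip{\nabla\Phi(\bm u^*)}{\bm u}\le\sum_i(u_i^*)^p=nF(0)^p .
\]
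So $\ul$ is bounded below in terms of $p$ and $\nu$. Apply Theorem~\ref{thm:main}(a) with $e^{-r}\le1/r$. \hfill$\square$

\section{Missing Proofs in Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume that each item is fully allocated among the agents who value it, if there are any. We first note that, for $\bm r\in[0,2]^n$ with mean $1$,
\begin{equation}\label{eq:strict}
f(\bm r)\le1-\frac cn\sum_i(r_i-1)^2 .
\end{equation}
To see this, put $q=\max\{p,1/2\}$. The $q$-mean of $\bm r$ lies between $f(\bm r)$ and $1$, so $f(\bm r)\le\frac1n\sum_ir_i^q$. Now use $r^q\le1+q(r-1)-c(r-1)^2$ on $[0,2]$.

\paragraph{Part (a).}
Let $k=T/n$, and split the agents into pairs. Each pair has $2k$ items that nobody else values. The first $k$ are worth $1$ to both members. Each of the last $k$ is worth $1$ to one member, chosen by an independent fair coin, and $0$ to the other.

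In hindsight everyone can get total utility exactly $k$, so $\OPT=1/n$. Online, an agent's total utility is its share of the first $k$ items plus an independent $\mathrm{Bin}(k,1/2)$ variable. Hence $\E(nu_i^\dagger-1)^2\ge1/(4k)$. By \eqref{eq:strict}, $\E[\cR]\ge c/(nk)=c/T$.

\paragraph{Part (b).}
All historical items, and the first half of the online items, equal $(1/2,1/2)$. In the second half, one agent has value $1/2+\delta$ instead, where $\delta=2\omega$. Choose this agent by a fair coin. It suffices to bound the regret averaged over the two resulting instances.

Let $q$ and $q'$ be this agent's shares of the two halves, so that $\E q=1/2$. The mean utility is $1/4+\delta q'/4$. The difference between the two utilities is $\Delta=(q+q'-1)/2+\delta q'/2$, so $q'\le1-q+2\Delta$. By \eqref{eq:strict},
\[
f(\bm u^\dagger)\le\frac14+\frac{\delta(1-q)}4+\frac{\delta\Delta}2-c\Delta^2\le\frac14+\frac{\delta(1-q)}4+C\delta^2 .
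\]
On the other hand, $\OPT\ge f(1/4+\delta/2,\,1/4)\ge1/4+\delta/4-C\delta^2$. So $\E[\cR]\ge\delta/8-C\delta^2$.

\paragraph{Part (c).}
Split the agents into groups $I_1$ and $I_2$ of size $4^k$, and put $\eta=4n^{-1-1/|p|}$. The first $kn/2$ items are worth $\eta$ to the agents in $I_1$ and $1$ to those in $I_2$. Each $i\in I_1$ then has $2k$ items that nobody else values, each worth $0$ or $1$ by a fair coin. Let $Y_i$ be their total value. The fluid optimum gives everyone $k/T$, so $F(0)=\ul=k/T$.

With probability at least $1/e$, exactly one $Y_i$ is zero. Given this event, that agent is uniform in $I_1$ and independent of the allocation of the first $kn/2$ items. With conditional probability at least $1/2$, it holds at most $2k$ of them. In that case
\[
f(\bm u^\dagger)\le n^{1/|p|}\cdot2k\eta/T=8F(0)/n .
\]

In hindsight, give this agent half of the first $kn/2$ items and divide the other half evenly among $I_2$. This agent and the group $I_2$ then contribute at most $Cn$ to $\sum_i(Tu_i/k)^p$. By a Chernoff bound,
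\[
\E[(Y_i/k)^p\,\ind\{Y_i\ge1\}]\le2^{|p|}+k^{|p|}e^{-k/8}\le C .
\]
So the remaining agents also contribute at most $Cn$, outside an event of probability $1/10$. With probability at least $1/(2e)-1/10>0$ we therefore have $\cR\ge(c-8/n)F(0)$. Since $\cR\ge0$ always, the claim follows for large $k$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:minimax}}

Here constants may also depend on $n$.

\paragraph{Upper Bounds.}
For $p>0$, we have $f(\bm u+\eps\one)^p\le f(\bm u)^p+\eps^p$. Hence $F(\eps)-F(0)\le C\eps^p$, and Theorem~\ref{thm:main}(b) applies.

For $p\le0$, we have $f(\bm u)\le C(\min_iu_i)^\chi$ on $[0,2]^n$, so $F(0)\le C\ul^\chi$. If $\ul\ge\eps$, Theorem~\ref{thm:main}(a) gives $\E[\cR]\le C\ul^{\chi-1}\eps\le C\eps^\chi$. If $\ul<\eps$, we use $\E[\cR]\le F(\cW)$, and it suffices to show that $\min_iu_i\le C\ul$ for all $\bm u\in\cU$. This is clear when $\ul=0$. For $p<0$ it follows from $\min_iu_i\le F(0)$. For $p=0$ it follows from the optimality condition $\sum_iu_i/u_i^*\le n$.

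\paragraph{Lower Bounds.}
Let $\eta=\max\{1/T,\omega\}/5$. Split the horizon into three blocks, each of length at least $T/5$. A \emph{bonus} for agent $i$ means that the third block is valued only by $i$, with time-averaged total value $\eta$.

We can hide a fair coin that decides the bonus until the third block. If $\omega\le1/T$, put the bonus in a single random item, whose historical copy uses an independent coin. Then $\cW=0$. Otherwise, spread the bonus over the block, make the historical third block zero, and average over the two deterministic instances. Then $\cW\le\eta\le\omega$. In both cases the allocation of the first block is independent of the coin.

Let $p\ne0$. The first block consists of identical items valued only by agents $1$ and $2$, with time-averaged total $\eta$ for each. The items of the second block are worth $1$ to agents $3,\dots,n$, and an even split gives each of them utility $b\in[c,1]$. The coin gives the bonus to agent $1$ or to agent $2$. Then $\OPT\ge f(\eta,\eta,b,\dots,b)$. With probability at least $1/2$, the agent without the bonus has utility at most $\eta/2$. By concavity and symmetry, we then have $f(\bm u^\dagger)\le f(\bm a')$ for $\bm a'=(\eta/2,3\eta/2,b,\dots,b)$. By \eqref{eq:convert} at $\bm a'$, the regret on this event is at least $c\,\eta^pf(\bm a')^{1-p}$. Finally, $f(\bm a')\ge c$ for $p>0$, and $f(\bm a')\ge c\eta$ for $p<0$.

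Let $p=0$. The first block consists of identical items, with time-averaged total $\eta$ for agent $1$ and value $1$ for everyone else. The second block is worthless. Agent $1$ gets the bonus if the coin $\xi\in\{0,1\}$ equals $1$, and otherwise nobody does. If agent $1$ receives a share $q$ of the first block, the best possible welfare is
\[
K\big((q+\xi)(1-q)^{n-1}\big)^{1/n},\qquad\text{where }K\ge c\,\eta^{1/n}\text{ does not depend on $q$ or $\xi$.}
\]
The unique maximizer is $q=1/n$ for $\xi=0$ and $q=0$ for $\xi=1$. By compactness, every $q\in[0,1]$ loses at least $cK$ on average over $\xi$. \hfill$\square$

\section{Missing Proofs in Section~\ref{sec:iid}}\label{app:iid}

\subsection{Proof of Theorem~\ref{thm:iid}(a)}

Use epochs of lengths $1,1,2,4,\dots$, truncating the last one. Allocate the first item arbitrarily. In each later epoch, of length $L$, run Train-and-Track with the first $L$ items as the historical sequence. There is no shift. By concavity, $Tf(\bm u^\dagger)$ is at least the sum over epochs of $L$ times the welfare of the epoch.

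By Theorem~\ref{thm:main}(a), an epoch with $L\ul\ge C\log n$ contributes at least $F(0)(L-C/\ul)$ in expectation. There are at most $2+\log_2T$ epochs. Those with $L\ul<C\log n$ have total length $O(\log n/\ul)$. Summing, and using $\E[\OPT]\le F(0)$, proves the claim. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:iid}(b)}

For $\vartheta\in[0,1/2]$, let an item be $(1,0)$ with probability $(1+\vartheta)/4$ and $(0,1)$ with probability $(1-\vartheta)/4$. Otherwise let it be $(V,1-V)$, with $V$ uniform on $[0,1]$. Let $\bm\beta^\vartheta=\nabla f(\bm u^*)$ and $\tau(\vartheta)=\beta^\vartheta_2/(\beta^\vartheta_1+\beta^\vartheta_2)$. The fluid optimum gives $(V,1-V)$ to agent $1$ exactly when $V>\tau$. Therefore
\[
4u_1^*=2+\vartheta-\tau^2,\qquad4u_2^*=2-\vartheta-(1-\tau)^2,\qquad\frac\tau{1-\tau}=\Big(\frac{u_1^*}{u_2^*}\Big)^\alpha .
\]
In particular $\ul\ge1/8$, $\beta_i^\vartheta\ge c$ and $\tau\in[c,1-c]$. Implicit differentiation of the last equation gives $\tau'(\vartheta)\ge c$.

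Fix $T$ and an algorithm, and define
\[
\ell_t(\vartheta)=\E_\vartheta\Big[\max_i\beta_i^\vartheta v^{(\mathtt o)}_{t,i}-\ip{\bm\beta^\vartheta}{\vo_t\odot\bm x_t}\Big]\ge0 .
\]
Concavity and homogeneity give $f(\bm u)\le\ip{\bm\beta^\vartheta}{\bm u}$, and optimality gives $F(0)=\E_\vartheta\max_i\beta_i^\vartheta v^{(\mathtt o)}_{t,i}$. Also $\E[\OPT]\ge F(0)-C/T$, because by Theorem~\ref{thm:main} an algorithm with an independent sample achieves this much. Hence
\begin{equation}\label{eq:lagr}
T\,\E_\vartheta[\cR]\ge\sum_t\ell_t(\vartheta)-C .
\end{equation}

Let $\eta_t=1/(20\sqrt t)$ and $\vartheta'=\vartheta+\eta_t\le1/2$. The Kullback--Leibler divergence between the two item laws is at most their $\chi^2$ divergence, which is at most $\eta_t^2$. By Pinsker's inequality, we can couple the two runs so that they agree before period $t$ with probability at least $1/2$. Independently, with probability at least $c\eta_t$, both runs then see the same item $(V,1-V)$ with $V$ in the middle third of $[\tau(\vartheta),\tau(\vartheta')]$.

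On this event both runs choose the same allocation $(x_1,x_2)$. It loses at least $c\eta_t(1-x_1)$ under $\vartheta$ and at least $c\eta_t(1-x_2)$ under $\vartheta'$. Since $x_1+x_2\le1$, there is a constant $c_4>0$ with
\[
\ell_t(\vartheta)+\ell_t(\vartheta+\eta_t)\ge c_4/t .
\]

Let $A_T=\{\vartheta:\sum_t\ell_t(\vartheta)\le(c_4/8)\log T\}$, and suppose that $A_T$ has measure at least $0.4$. Both $A_T$ and $A_T-\eta_t$ lie in an interval of length $0.55$, so their intersection has measure at least $1/4$. Integrating the last display over this intersection gives $2\int_{A_T}\ell_t\ge c_4/(4t)$. Summing over $t$ gives $\int_{A_T}\sum_t\ell_t\ge(c_4/8)\log T$. For $T\ge2$ this contradicts the definition of $A_T$, whose measure is at most $1/2$.

So for every $T\ge2$, the complement of $A_T$ in $[0,1/2]$ has measure at least $0.1$. Some $\vartheta$ therefore lies in infinitely many of these complements, and \eqref{eq:lagr} completes the proof. \hfill$\square$

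\end{document}
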